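\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmmain}{Theorem}
\newtheorem{prp}{Proposition}[subsection]
\newtheorem{lemma}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prp]{Definition}
\newtheorem*{rem*}{Remark}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the universality theorem\\ for projectively unique polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiprasito and Padrol showed that, up to projective equivalence, all polytopes with algebraic vertices occur as faces of projectively unique polytopes. We give a short, self-contained proof. The given polytope is made a cell of an explicit hyperplane arrangement, whose projective uniqueness is read off from minors of size at most three. The polar form of the Lawrence construction then turns the cell into a face.
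\end{abstract}

Working with facets in place of vertices, we derive the following theorem of Adiprasito and Padrol~\cite{AP} from elementary linear algebra.

\begin{thmmain}\label{thm:main}
Every algebraic polytope is projectively equivalent to a face of a projectively unique polytope.
\end{thmmain}

By an \emph{algebraic} polytope we mean the convex hull of finitely many points of $\R^d$ with algebraic coordinates. A polytope is \emph{projectively unique} if every isomorphism from its face lattice to that of another polytope is induced by a projective transformation.

The only earlier proof we know is the original one, which also appears in \cite[Sec.~4.4]{Adi}. It places the vertices of the given polytope $P$ in a projectively unique point configuration, assembled from lattice cubes and planar von Staudt constructions. To pass from there to a polytope without losing $P$ as a face, it calls on the theory of Adiprasito and Ziegler~\cite{AZ}: Lawrence extensions of polytope--point configurations, weak projective triples and subdirect cones.

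We need none of this theory. The ordinary Lawrence construction, in its polar form, turns \emph{every} cell of a hyperplane arrangement into a face. So it is enough to extend the facet hyperplanes of $P$ to a projectively unique arrangement, provided that no new hyperplane cuts through~$P$. We meet this proviso by doing all arithmetic in three extra coordinates that vanish on~$P$. One further hyperplane per number carries the results to the other coordinates.

\begin{rem*}
Two of our three steps are known in substance, and we prove them in full. Proposition~\ref{prp:lawrence} is the polar version of Lawrence's construction, see \cite{BM,BS} and \cite[Sec.~6.6]{Zie}. Its first part corresponds to the fact, noted by Bayer and Sturmfels~\cite{BS}, that all polytopes are quotients of Lawrence polytopes. Lemma~\ref{lem:numbers} and its proof are a variant of Tyszka's \cite[Thm.~6]{Tys}, and roots are isolated by rational numbers in \cite{AP} too. What we add is the configuration of Proposition~\ref{prp:config} and its use to keep $P$ as a cell. The idea of expressing arithmetic by linear dependencies goes back to von Staudt~\cite{Sta}.
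\end{rem*}

\begin{rem*}
Below~\cite{Bel} and Dobbins~\cite{Dob} prescribe the projective type of a face of codimension two, without requiring the whole polytope to be projectively unique. The $5$-dimensional counterexample to Shephard's conjecture in \cite{AP} rests on Below's theorem. It is independent of Theorem~\ref{thm:main}, and we do not revisit it.
\end{rem*}

\subsection{Universality via hyperplane arrangements}

\subsubsection*{Vector configurations, cells and the Lawrence construction}

All \emph{cones} are polyhedral and pointed. We use the usual dictionary between polytopes and cones, cf.\ \cite[Sec.~2.6]{Zie}. A polytope $P$ has the same face lattice as $\cone(P):=\{(\lambda,\lambda p):\lambda\ge0,\ p\in P\}$, every nonzero cone has this form in suitable coordinates, and a linear isomorphism between two such cones induces a projective equivalence of the polytopes. Accordingly, a cone is \emph{projectively unique} if every isomorphism from its face lattice to that of another cone is induced by a linear isomorphism.

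\begin{definition}[Vector configurations, realizations, cells]
A \emph{vector configuration} is a finite set $V$ of nonzero vectors that spans $\R^n$. Its \emph{sign vector} at $x\in\R^n$ is $(\sign\ip vx)_{v\in V}$. A \emph{realization} of $V$ is a family $V'=(v')_{v\in V}$ in $\R^n$ with the same set of sign vectors. Invertible linear maps, and positive rescalings of the individual vectors, take realizations to realizations. We call $V$ \emph{projectively unique} if each of its realizations has the form $v'=\lambda_vTv$ with $T\in\mathrm{GL}_n(\R)$ and all $\lambda_v>0$.

A \emph{cell} of $V$ is the solution set of a system of inequalities of the forms $\ip vx\ge0$ and $\ip vx\le0$, $v\in V$, in which every $v\in V$ occurs at least once.
\end{definition}

\begin{prp}[Polar Lawrence construction, cf.\ \cite{BS}]\label{prp:lawrence}
For a vector configuration $V$ in $\R^n$, consider the cone
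\[
K:=\{(x,t)\in\R^n\times\R^V:\ t_v\ge0\ \text{ and }\ t_v\ge\ip vx\ \text{ for all } v\in V\}.
\]
\begin{compactenum}[\rm (a)]
\item Every cell of $V$ is linearly isomorphic to a face of $K$.
\item If $V$ is projectively unique, then so is $K$.
\end{compactenum}
\end{prp}

\begin{proof}
The set $K$ is full-dimensional, and it is pointed because $V$ spans $\R^n$. Put $m_v(x):=\max\{0,\ip vx\}$. Each defining inequality is the only tight one at some point of $K$: take $x=\pm v$, $t_v=m_v(x)$ and all other $t_w$ large. So $K$ has two facets for each $v$, namely $F_v^-$, where $t_v=0$, and $F_v^+$, where $t_v=\ip vx$. For $(x,t)\in K$ we have
\begin{equation}\label{eq:facet}
(x,t)\in F_v^\pm\quad\Longleftrightarrow\quad t_v=m_v(x)\ \text{ and }\ \pm\ip vx\ge0 .
\end{equation}

(a) Given a cell $C$, intersect the facets $F_v^\pm$ that belong to its inequalities $\pm\ip vx\ge0$. By \eqref{eq:facet}, the resulting face is the graph of $m=(m_v)_{v\in V}$ over $C$. No $\ip v\cdot$ changes sign on $C$, so $m$ agrees with a linear map there.

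(b) Let $K'$ be a cone whose face lattice is identified with that of $K$. Call a point of $K$ and a point of $K'$ \emph{partners} if the facets containing the one correspond exactly to the facets containing the other. Every point of either cone has a partner, since relative interior points of corresponding faces are partners.

The point of $K$ with $t_v=1$ and all other coordinates zero lies on every facet except $F_v^+$ and $F_v^-$. Let $r_v\in K'$ be a partner of it. We can then scale the linear inequalities $g_v^\pm\ge0$ of the facets of $K'$ so that
\[
g_v^\pm(r_v)=1\qquad\text{and}\qquad g_v^\pm(r_w)=0\quad\text{for } w\ne v .
\]
Hence every point in the span of $K'$ can be written uniquely as $x+\sum_v t_vr_v$, with $x$ in the common kernel of the forms $g_v^-$. Since $\dim K'=\dim K$, this kernel has dimension $n$, and we identify it with $\R^n$. In the coordinates $(x,t)$ we have
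\[
g_v^-=t_v\qquad\text{and}\qquad g_v^+=t_v-\ip{v'}x
\]
for some $v'\in\R^n$. Thus $K'$ is defined by the inequalities of $K$, and satisfies \eqref{eq:facet}, with $v'$ in place of~$v$.

If $(x',t')$ is a partner of $(x,m(x))$, then \eqref{eq:facet} gives $\sign\ip{v'}{x'}=\sign\ip vx$ for all $v$. The same argument applies with $K$ and $K'$ exchanged, so $(v')_{v\in V}$ is a realization of $V$. By hypothesis $v'=\lambda_vTv$. The linear isomorphism $(x,t)\mapsto\big((T^{\top})^{-1}x,\,(\lambda_vt_v)_{v\in V}\big)$ now maps $K$ onto $K'$. It takes each facet, and hence each face, to the corresponding one.
\end{proof}

\subsubsection*{A projectively unique vector configuration and the proof of Theorem~\ref{thm:main}}

It remains to exhibit the cone over an algebraic polytope as a cell of a projectively unique vector configuration. We first choose the numbers that will serve as entries of the vectors.

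\begin{definition}[Rigid sets]
Let $A\subset\R$ be a finite set containing $0$ and $1$. A map $f:A\to\R$ is \emph{arithmetic} if $f(1)=1$, if $\sign f(a)=\sign a$ for all $a\in A$, and if
\[
f(ab+c)=f(a)f(b)+f(c)\qquad\text{whenever } a,\ b,\ c,\ ab+c\in A .
\]
The set $A$ is \emph{rigid} if the identity is the only arithmetic map on it.
\end{definition}

\begin{lemma}[cf.\ {\cite[Thm.~6]{Tys}}]\label{lem:numbers}
Every finite set of real algebraic numbers lies in a rigid set.
\end{lemma}

\begin{proof}
Finite unions of rigid sets are rigid, so it suffices to treat one number $\alpha$. Choose a nonzero $p\in\Z[X]$ and integers $q>0$, $r$, $s$ such that $\alpha$ is the only root of $p$ in the open interval $(r/q,s/q)$. Let $G$ be the set of integer polynomials of degree at most $N$ with coefficients in $[-N,N]$, where $N$ is so large that $G$ contains $p$, $qX-r$ and $qX-s$. Put $A:=\{g(\alpha):g\in G\}$.

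Let $f$ be arithmetic on $A$, and let $\beta:=f(\alpha)$. Since $f(k+1)=f(k)+1$ for integers $-N\le k<N$, the map $f$ fixes the constants in $G$. Every other $g\in G$ equals $Xh+k$, where $h\in G$ has smaller degree and $k\in G$ is constant. By induction on the degree, $f(g(\alpha))=g(\beta)$ for all $g\in G$. As $f$ preserves signs, we get $p(\beta)=0$ and $r<q\beta<s$. Hence $\beta=\alpha$, and $f$ is the identity.
\end{proof}

\begin{prp}\label{prp:config}
Let $A$ be a rigid set, let $n\ge4$, and let $W$ be any subset of $A^{n-1}\times\{1\}$. Then the following vector configuration in $\R^n$ is projectively unique:
\[
V:=W\,\cup\,\{e_1,\dots,e_n\}\,\cup\,\{(a,\dots,a,1):a\in A\}\,\cup\,\{(a,b,c,0,\dots,0,1):a,b,c\in A\}.
\]
\end{prp}

\begin{proof}
Let $V'$ be a realization of $V$. We regard the vectors of $V$ and $V'$ as the columns of two matrices, and write $u_a:=(a,\dots,a,1)$.

\medskip
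\noindent\textbf{Normalization:}
A list of vectors is linearly independent if and only if, for each member, some $x$ is orthogonal to all the others but not to that one. This depends only on the sign vectors, so $V$ and $V'$ have the same independent lists of columns. After a linear map we may therefore assume that $e_i'=e_i$ for all~$i$. This has two consequences.
\begin{compactenum}[(i)]
\item \emph{Corresponding entries of $V$ and $V'$ have the same sign.} Indeed, the sign vector of $V$ at $e_i$ is the sign vector of $V'$ at some $x'$, and its components indexed by $e_1,\dots,e_n$ force $x'$ to be a positive multiple of~$e_i$.
\item \emph{If a minor of $V$ vanishes, so does the corresponding minor of $V'$.} Indeed, a minor vanishes exactly when the columns it uses, together with the $e_i$ for the rows $i$ it omits, are dependent.
\end{compactenum}
By (i), a positive diagonal map takes $u_1'$ to $u_1=(1,\dots,1)$. Apply it, and then rescale the columns by positive factors so that again $e_i'=e_i$, and so that $v_n'=1$ whenever $v_n=1$. Now $u_1'=u_1$, and (i) and (ii) still hold. We show that $V'=V$.

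\medskip
\noindent\textbf{Equal entries stay equal:}
The columns $u_1$ and $u_a$ are proportional in the first $n-1$ rows. So (ii), applied to $2\times2$ minors, gives $u_a'=(f(a),\dots,f(a),1)$ for some number $f(a)$. The map $f:A\to\R$ satisfies $f(1)=1$, and it preserves signs by (i). If $v\in V$ has $v_n=1$ and $v_i=a$ with $i<n$, then $v$ and $u_a$ agree in rows $i$ and $n$, and (ii) gives $v_i'=f(a)$. Thus $V'$ arises from $V$ by applying $f$ to every entry.

\medskip
\noindent\textbf{The map $f$ is arithmetic:}
For $a,b,c,z\in A$, the columns of the determinant
\[
\det\begin{pmatrix}1&0&a\\0&1&1\\b&c&z\end{pmatrix}=z-ab-c
\]
all occur in the first three rows of $V$. The corresponding determinant for $V'$ is $f(z)-f(a)f(b)-f(c)$, and by (ii) it vanishes when $z=ab+c$. So $f$ is arithmetic. Since $A$ is rigid, $f$ is the identity and $V'=V$.
\end{proof}

\paragraph*{Conclusion of the proof}

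\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $P\subset\R^d$ be an algebraic polytope. After an integer translation, it lies in the nonnegative orthant. The span and the facet hyperplanes of $\cone(P)$ are found from the vertices of $P$ by solving linear equations, so
\[
\cone(P)=\{y\in\R^{d+1}:\ip\ell y\ge0\ \text{ for all }\ell\in L\}
\]
for a finite set $L$ of vectors with algebraic entries. By Lemma~\ref{lem:numbers}, these entries lie in a rigid set $A$. Put $n:=d+5$ and
\[
W:=\{(0,0,0,\ell,1):\ell\in L\},\qquad C:=\{(0,0,0,y,0):y\in\cone(P)\},
\]
and let $V$ be the projectively unique configuration of Proposition~\ref{prp:config}.

We claim that $C$ is a cell of $V$. It is the solution set of the inequalities
\[
\pm\ip{e_i}x\ge0\quad(i=1,2,3,n),\qquad \ip wx\ge0\quad(w\in W).
\]
For each remaining $v\in V$, the entries $v_4,\dots,v_{n-1}$ are all nonnegative or all nonpositive. The points of $C$ are nonnegative in these positions and zero elsewhere. So one of the inequalities $\pm\ip vx\ge0$ holds on all of $C$ and can be added to the system, which proves the claim.

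By Proposition~\ref{prp:lawrence}, the cone $K$ of $V$ is projectively unique and has a face linearly isomorphic to $C$, hence to $\cone(P)$. Write $K=\cone(\widehat P)$ in suitable coordinates. Then $\widehat P$ is a projectively unique polytope, and one of its faces is projectively equivalent to~$P$.
\end{proof}

\end{document}
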